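\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.55cm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\signs}{\{-1,1\}}

\title{Large sums of vectors: arbitrary sets and arbitrary lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

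\begin{document}
\maketitle

\begin{abstract}
Pinasco proved that $d+1$ unit vectors in $\R^d$ always have a signed sum of norm at least $\sqrt{d+2}$, and Jiang, Lim and Parvatikar obtained $\sqrt{2n-d}$ for $n\ge d$ vectors. We give two sharp extensions. First, the antipodal pairs may be replaced by arbitrary sets: the Minkowski sum of $n$ compact sets of circumradius one has circumradius at least $\sqrt{2n-d}$. For $n=d+1$ this solves the selection problem of Brugger, Fiedler, Gonz\'alez Merino and Kirschbaum from which the signed-sum question originated. Second, we find the exact minimum of the largest signed sum of $d+1$ vectors with any prescribed lengths. This identifies the zonotopes with $d+1$ generators that have the least circumradius for their mean width. We classify the equality cases for subsets of the sphere and for all prescribed lengths.
\end{abstract}

\section{Introduction}

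Let $K_1,\ldots,K_n$ be compact subsets of $S^{d-1}$, each containing the origin in its convex hull. Independent random points $X_i\in K_i$ of mean zero satisfy
\[
 \E\norm{X_1+\cdots+X_n-c}^2=n+\norm c^2\qquad(c\in\R^d).
\]
Hence $R(K_1+\cdots+K_n)\ge\sqrt n$, where $R$ denotes the circumradius. Mutually orthogonal sets attain this value, but they exist only when $n\le d$. The problem is to find what is gained when $n>d$.

This selection problem is due to Brugger, Fiedler, Gonz\'alez Merino and Kirschbaum \cite{BFGK}. They proved that $R(\sum_iK_i)^2\ge\sum_iR(K_i)^2$ for sets of arbitrary circumradii, treated three sets in the plane, and raised the case of $d+1$ sets in $\R^d$ as their Conjecture~4.2. For antipodal pairs $K_i=\{\pm v_i\}$, the circumradius of the sum is the largest norm of a signed sum of the $v_i$. In that setting Ambrus and Nietert \cite{AN} stated the conjecture, as corrected by Polyanskii, with the value $\sqrt{d+2}$. Special cases were obtained by Ambrus and Gonz\'alez Merino \cite{AGM} and by Fu, Wang and Yan \cite{FWY}.

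Pinasco \cite[Theorem~1.1]{Pinasco} proved the signed-sum conjecture with its equality cases. Independently, Jiang, Lim and Parvatikar \cite[Theorems~1 and~3]{JLP} showed that $n\ge d$ unit vectors in $\R^d$ satisfy
\begin{equation}\label{eq:JLP}
 \max_{\varepsilon\in\signs^n}\norm{\sum_{i=1}^n\varepsilon_iv_i}^2\ge2n-d,
\end{equation}
with equality exactly for what we call \emph{simplex systems}. Up to signs and order, a simplex system consists of the unit vertices of $n-d$ centered regular simplices, spanning mutually orthogonal subspaces of positive even dimension, and an orthonormal basis of the orthogonal complement of these subspaces. Such systems exist precisely when $d\le n\le3d/2$.

These results require antipodal pairs and equal lengths. Unequal lengths arise naturally for zonotopes: the largest signed sum gives the circumradius of $\sum_i[-v_i,v_i]$, whose mean width is proportional to $\sum_i\norm{v_i}$. Jo\'os and L\'angi \cite[Theorem~5]{JL} compared these two quantities for $d+1$ generators under a centering assumption. Ambrus and Grundbacher \cite[Corollary~1]{AG} give a comparison that becomes sharp as the number of generators tends to infinity.

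Our first result removes the symmetry assumption from \eqref{eq:JLP}.

\begin{theorem}\label{thm:sets}
Let $n\ge d\ge1$, and let $K_1,\ldots,K_n\subset\R^d$ be nonempty compact sets with circumradii $a_1\le\cdots\le a_n$. Then
\[
 R(K_1+\cdots+K_n)^2\ge\sum_{i=1}^na_i^2+\sum_{i=1}^{n-d}a_i^2.
\]
In particular, if $K_i\subset S^{d-1}$ and $0\in\conv K_i$ for all $i$, then
\[
 R(K_1+\cdots+K_n)^2\ge2n-d.
\]
In the latter inequality, equality holds if and only if $K_i=\{\pm v_i\}$ for a simplex system $v_1,\ldots,v_n$.
\end{theorem}

Thus the selection problem has the exact answer $\sqrt{2n-d}$ for $d\le n\le3d/2$. Our second result solves the $d+1$ signed-sum problem for every choice of lengths.

\begin{theorem}\label{thm:lengths}
Let $d\ge2$, and let $v_1,\ldots,v_{d+1}\in\R^d$ have lengths $0<a_1\le\cdots\le a_{d+1}$. Let $\varrho$ be the unique positive root of
\begin{equation}\label{eq:cubic}
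 \varrho^3-(a_1^2+a_2^2+a_3^2)\varrho-2a_1a_2a_3=0.
\end{equation}
Then
\[
 \max_{\varepsilon\in\signs^{d+1}}\norm{\sum_{i=1}^{d+1}\varepsilon_iv_i}^2
 \ge\varrho^2+\sum_{i=4}^{d+1}a_i^2,
\]
and this value is attained for every choice of the $a_i$. Equality holds if and only if, after changing signs and permuting vectors of equal length, there is a positive even $k\le d$ such that each $v_i$ with $i>k+1$ is orthogonal to all the other vectors, and one of the following holds:
\begin{enumerate}
\item[\rm(a)] $k=2$ and $\ip{v_i}{v_j}=-a_1a_2a_3/\varrho$ for $1\le i<j\le3$;
\item[\rm(b)] $a_1=\cdots=a_{k+1}$ and $v_1,\ldots,v_{k+1}$ form a centered regular simplex.
\end{enumerate}
\end{theorem}

For unit vectors $\varrho=2$, and the statement is Pinasco's theorem. Optimizing over the lengths solves the zonotope problem with no centering assumption.

\begin{corollary}\label{cor:zonotope}
For $d\ge2$ and $v_1,\ldots,v_{d+1}\in\R^d$, not all zero,
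\[
 \sum_{i=1}^{d+1}\norm{v_i}\le\sqrt{d+\tfrac14}\;
 \max_{\varepsilon\in\signs^{d+1}}\norm{\sum_{i=1}^{d+1}\varepsilon_iv_i}.
\]
Up to signs and scaling, equality holds exactly when three vectors of length $3/4$ sum to zero and the others form an orthonormal basis of the orthogonal complement of their plane.
\end{corollary}

The proof of \eqref{eq:JLP} in \cite{JLP} applies a theorem of Ball and Prodromou \cite{BP} on central sections of the cube to the positive part of a matrix with zero diagonal. For Theorem~\ref{thm:sets} we extend the Ball--Prodromou theorem to sections of a product of simplices through an arbitrary point. This costs an error term, which the additional dimensions of the simplices pay for when a certain eigenvalue is at most one. When the eigenvalue is larger, we move along an eigenvector to smaller faces and use induction. For Theorem~\ref{thm:lengths} we compare the linear relation among the vectors with a relation among only three vectors. One case of this comparison uses Szarek's sharp Khintchine inequality \cite{Szarek}. The equality classifications of \cite{Pinasco,JLP} enter only in our own equality statements.

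\section{The model configurations}\label{sec:models}

We begin with the examples that make the two theorems sharp. If $v_1,\ldots,v_{k+1}$ are the unit vertices of a centered regular simplex, then
\begin{equation}\label{eq:simplex}
 \norm{\sum_{j=1}^{k+1}t_jv_j}^2=\frac{(k+1)\sum_jt_j^2-(\sum_jt_j)^2}{k}.
\end{equation}
For even $k$, the maximum over sign vectors $t$ is $k+2$. Adding over orthogonal blocks, a simplex system has maximum $d+2(n-d)=2n-d$.

\begin{lemma}\label{lem:span}
Let $v_1,\ldots,v_n$ be a simplex system in $\R^d$, and fix $i$. The signed sums $H=\sum_{j\ne i}\varepsilon_jv_j$ with $\norm H^2=2n-d-1$ span $v_i^\perp$. Consequently, the longest signed sums of the whole system span $\R^d$.
\end{lemma}

\begin{proof}
Each such $H$ is orthogonal to $v_i$, because $\norm{H\pm v_i}^2\le2n-d$. Both $H\pm v_i$ are therefore longest sums, so the second assertion follows from the first.

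For a single unit vector in $\R$ the first assertion is trivial. For a single simplex of even dimension $k$, formula \eqref{eq:simplex} gives $\norm H^2=k+1$ whenever the $k$ signs sum to zero. These sign vectors span a space of dimension $k-1$, and the vectors $v_j$, $j\ne i$, are independent. This proves the lemma for one block. In general, add such an $H$ from the block of $v_i$ to longest sums from the other blocks. The contribution of each block can be negated separately, so the resulting vectors span $v_i^\perp$.
\end{proof}

Now let $a_1,a_2,a_3>0$, let $\varrho$ be given by \eqref{eq:cubic}, and put
\begin{equation}\label{eq:r0}
 r_0:=\varrho^2-(a_1^2+a_2^2+a_3^2)=\frac{2a_1a_2a_3}{\varrho}>0.
\end{equation}
Consider the symmetric $3\times3$ matrix with diagonal entries $a_i^2$ and all other entries $-r_0/2$. Its principal $2\times2$ minors are positive, since $\varrho>a_i$. Its determinant is
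\[
 \frac{r_0^2}{4}\bigl(\varrho^2-r_0-a_1^2-a_2^2-a_3^2\bigr)=0.
\]
It is thus the Gram matrix of three pairwise independent vectors $w_1,w_2,w_3$ in a plane, which we call the \emph{model triple}. Write
\[
 \sigma(\beta):=\beta_1\beta_2+\beta_1\beta_3+\beta_2\beta_3\qquad(\beta\in\R^3).
\]
Then
\begin{equation}\label{eq:triple}
 \sum_{i=1}^3\beta_i^2a_i^2-r_0\sigma(\beta)=\norm{\sum_{i=1}^3\beta_iw_i}^2\ge0.
\end{equation}
The longest signed sums of the model triple come from the six nonconstant sign vectors. They have norm $\varrho$ and span the plane. Adjoining orthogonal vectors gives configuration (a) of Theorem~\ref{thm:lengths}, which attains the stated bound. Configuration (b) attains it by \eqref{eq:simplex}, since there $\varrho=2a_1$ and $r_0=a_1^2$.

\section{The sharp lower bound for sets}\label{sec:sets}

Let $P_1,\ldots,P_n$ be simplices, possibly single points, contained in the unit ball of $\R^d$. Put
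\[
 P:=P_1\times\cdots\times P_n\subset(\R^d)^n.
\]
All random vectors below take finitely many values. For a self-adjoint operator $A$, we write $A=A_+-A_-$ for its decomposition into positive and negative parts.

For $x\in P$, let $E_i(x)$ be the linear space parallel to the smallest face of $P_i$ containing $x_i$. Set
\[
 \cH_x:=\bigoplus_{i=1}^nE_i(x),\qquad N(x):=\dim\cH_x.
\]
There is a unique distribution on the vertices of $P_i$ with mean $x_i$. Let $V_i(x_i):=\E\norm{X_i-x_i}^2$, where $X_i$ has this distribution, and let $V(x):=\sum_iV_i(x_i)$. Since $V_i\le1$ and $V_i$ vanishes at the vertices, $V_i(x_i)\le\dim E_i(x)$. Hence
\begin{equation}\label{eq:delta}
 \delta(x):=N(x)-V(x)\ge0.
\end{equation}
The function $V(x)+\norm x^2$ is affine on $P$. Therefore every random point $Y\in P$ with mean $x$ satisfies
\begin{equation}\label{eq:variance}
 \E\norm{Y-x}^2=V(x)-\E V(Y).
\end{equation}

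When $P$ is a cube $[-1,1]^n$ and $x=0$, we have $\delta(x)=0$, and the next lemma is the theorem of Ball and Prodromou \cite{BP}. The proof adapts their method of duality and induction on the dimension.

\begin{lemma}\label{lem:section}
Let $x\in P$, let $L$ be a subspace of $\cH_x$, and let $Q$ be a self-adjoint operator on $L$ with $0\preceq Q\preceq I$. There is a random point $Y\in P\cap(x+L)$ with mean $x$ such that
\[
 \E\ip{Q(Y-x)}{Y-x}\ge\tr Q-\delta(x).
\]
\end{lemma}

\begin{proof}
We use induction on $\dim L$. The case $L=\{0\}$ is \eqref{eq:delta}.

If $y$ is a vertex of the polytope $P\cap(x+L)$, then $\cH_y\cap L=\{0\}$. Both spaces lie in $\cH_x$, so
\[
 V(y)\le N(y)\le N(x)-\dim L.
\]
Let $\cC$ be the set of covariance operators, on $L$, of random vertices of $P\cap(x+L)$ with mean $x$. It is nonempty, compact and convex. By \eqref{eq:variance},
\begin{equation}\label{eq:trace}
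 \tr(C-I)\ge-\delta(x)\qquad(C\in\cC).
\end{equation}
Any random point of the section with mean $x$ has covariance dominated by a member of $\cC$. To see this, replace each of its values by a random vertex having that value as its mean.

By the minimax theorem, the function $\tr\bigl(Q(C-I)\bigr)$ has a saddle point $(Q_0,C_0)$, where we minimize over $0\preceq Q\preceq I$ and maximize over $C\in\cC$. It suffices to show that its value there is at least $-\delta(x)$.

If $Q_0$ is singular, this follows from the induction hypothesis applied to the range of $Q_0$, the domination just noted, and the maximality of $C_0$. Suppose that $Q_0$ is invertible. For each $z\in L$, the operator $Q_0-t\,z\otimes z$ is admissible for small $t>0$. The minimality of $Q_0$ gives $\ip{(C_0-I)z}{z}\le0$. Thus $C_0\preceq I$, and \eqref{eq:trace} yields
\[
 \tr\bigl(Q_0(C_0-I)\bigr)=\tr(C_0-I)+\tr\bigl((I-Q_0)(I-C_0)\bigr)\ge-\delta(x).\qedhere
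\]
\end{proof}

For $h\in(\R^d)^n$ and $x\in P$, define
\[
 q(h):=\sum_{i\ne j}\ip{h_i}{h_j},\qquad
 \Gamma(x):=\max_X\E q(X-x),
\]
where the maximum is over random vertices $X$ of $P$ with mean $x$. Independent coordinates show that $\Gamma\ge0$. Given a random point $Y\in P$ with mean $x$, we may choose an optimal random vertex for each value of $Y$. The cross terms have mean zero, so
\begin{equation}\label{eq:twostep}
 \Gamma(x)\ge\E q(Y-x)+\E\Gamma(Y).
\end{equation}

\begin{proposition}\label{prop:coupling}
For every $x\in P$,
\[
 D(x):=\Gamma(x)-V(x)+d\ge0.
\]
\end{proposition}

\begin{proof}
Let $T_x:\cH_x\to\R^d$ be the map $h\mapsto\sum_ih_i$, and let $\Pi_i(x)$ be the orthogonal projection of $\R^d$ onto $E_i(x)$. Put
\[
 A_x:=T_x^*T_x-I,\qquad B_x:=T_xT_x^*=\sum_{i=1}^n\Pi_i(x).
\]
The operator $A_x$ represents $q$ on $\cH_x$ and has trace zero. Let $\lambda(x)\ge0$ be its largest eigenvalue, with $\lambda(x)=0$ if $N(x)=0$. The operators $T_x^*T_x$ and $B_x$ have the same nonzero eigenvalues, and $\tr B_x=N(x)$. Hence
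\[
 \tr(A_x)_+=\tr(B_x-I)_+=N(x)-d+\eta(x),\qquad \eta(x):=\tr(I-B_x)_+\ge0.
\]

If $\lambda(x)>0$, apply Lemma~\ref{lem:section} to $Q=(A_x)_+/\lambda(x)$ on its range. Together with \eqref{eq:twostep} and $\Gamma\ge0$, this gives
\[
 \Gamma(x)\ge\tr(A_x)_+-\lambda(x)\delta(x).
\]
The same inequality is trivial if $\lambda(x)=0$. It can be rewritten as
\begin{equation}\label{eq:small}
 D(x)\ge\eta(x)+\bigl(1-\lambda(x)\bigr)\delta(x),
\end{equation}
which proves the proposition whenever $\lambda(x)\le1$.

If $\lambda(x)\ge1$, we use a rounding step of the kind familiar from vector balancing \cite{BG}. Take the line through $x$ in the direction of an eigenvector for $\lambda(x)$. It meets $P$ in a segment $[y^-,y^+]$ with $x$ in its relative interior, and $N(y^\pm)<N(x)$. Let $Y\in\{y^-,y^+\}$ have mean $x$. By \eqref{eq:variance} and \eqref{eq:twostep},
\begin{equation}\label{eq:large}
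 D(x)\ge\bigl(\lambda(x)-1\bigr)\E\norm{Y-x}^2+\E D(Y).
\end{equation}
Induction on $N(x)$ completes the proof.
\end{proof}

We now deduce the inequality in Theorem~\ref{thm:sets}. Translate each $K_i$ so that its circumcenter is the origin. The circumcenter lies in the convex hull of the points of $K_i$ on the circumsphere. By Carath\'eodory's theorem, there is a simplex $P_i'$ with vertices in $K_i$, all of norm $a_i$, that contains $0$ in its relative interior.

If $a_{n-d+1}=0$, the second sum in the theorem vanishes, and independent vertices of mean zero give the result. Otherwise, scale so that $a_{n-d+1}=1$, and put $P_i:=P_i'/\max\{1,a_i\}\subset P_i'$. Proposition~\ref{prop:coupling} gives
\[
 \Gamma(0)\ge V(0)-d=\sum_{i=1}^{n-d}a_i^2.
\]
Let $X$ attain $\Gamma(0)$. Conditionally on $X$, choose independent vertices $X_i'$ of $P_i'$ with means $X_i$. Then $\E X_i'=0$, and for every $c\in\R^d$,
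\begin{equation}\label{eq:radius}
 \E\norm{\sum_{i=1}^nX_i'-c}^2=\sum_{i=1}^na_i^2+\Gamma(0)+\norm c^2.
\end{equation}
Taking $c$ to be the circumcenter of $\sum_iK_i$ proves the inequality.

\section{Equality for subsets of the sphere}\label{sec:setseq}

Suppose that $K_i\subset S^{d-1}$, $0\in\conv K_i$, and $R(\sum_iK_i)^2=2n-d$. Choose $P_i=P_i'$ as above, so that $V_i(x_i)=1-\norm{x_i}^2$. Call $x\in P$ \emph{tight} if $D(x)=0$. By \eqref{eq:radius}, the origin is tight.

Let $x$ be tight. Inequality \eqref{eq:large} shows that $\lambda(x)\le1$, and that both endpoints $y^\pm$ are tight if $\lambda(x)=1$. If $\lambda(x)<1$, then \eqref{eq:small} gives $\eta(x)=\delta(x)=0$, which means that
\begin{equation}\label{eq:terminal}
 \begin{gathered}
 B_x\succeq I,\quad\text{and for each $i$, either $x_i$ is a vertex of $P_i$,}\\
 \text{or $x_i=0$ and $P_i=[-v_i,v_i]$ for a unit vector $v_i$.}
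 \end{gathered}
\end{equation}

We show that $\lambda(0)<1$. Assume instead that $\lambda(0)=1$, so that $B_0\preceq2I$. Among the tight points with $\lambda(x)=1$, choose one with $N(x)$ minimal. The corresponding endpoints $y^\pm$ then satisfy \eqref{eq:terminal}. Put
\[
 h:=y^+-y^-,\qquad z:=\tfrac12T_xh,\qquad J^\pm:=\{j:y_j^\pm=0\}.
\]
From $T_x^*T_xh=2h$ we get $h_i=\Pi_i(x)z$ and $\norm h^2=2\norm z^2>0$. For $j\in J^+\cup J^-$ we have $E_j(x)=\R v_j$. Therefore
\[
 \sum_{j\in J^\pm}\norm{h_j}^2=\sum_{j\in J^\pm}\ip z{v_j}^2=\ip{B_{y^\pm}z}{z}\ge\norm z^2.
\]
Let $J$ be the symmetric difference of $J^+$ and $J^-$. Since $h_j=0$ on $J^+\cap J^-$, adding the two inequalities gives
\[
 \sum_{j\in J}\norm{h_j}^2=\sum_{j\in J}\ip z{v_j}^2\ge2\norm z^2=\norm h^2.
\]
It follows that $h_i=0$ for $i\notin J$. Since $B_0\preceq2I$, it also follows that $P_i\subset z^\perp$ for $i\notin J$.

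For $j\in J$, one of $y_j^\pm$ is zero and the other is a vertex, so $h_j=\pm v_j$. Thus $\pm h\in P$, and at these two points the coordinates in $J$ are fixed at vertices. Proposition~\ref{prop:coupling}, applied in $z^\perp$ to the remaining simplices, gives
\[
 \Gamma(\pm h)\ge V(\pm h)-(d-1).
\]
This is also trivially true if no simplices remain. Hence $D(\pm h)\ge1$. Now let $Y$ be uniform on $\{\pm h\}$. As $q(h)=\norm h^2$, formulas \eqref{eq:variance} and \eqref{eq:twostep} yield $D(0)\ge\E D(Y)\ge1$, a contradiction.

So $\lambda(0)<1$, and \eqref{eq:terminal} shows that $P_i=[-v_i,v_i]$ for every $i$. The signed sums of the $v_i$ form a symmetric subset of $\sum_iK_i$, so their squared norms are at most $2n-d$. By the equality case of \eqref{eq:JLP}, the $v_i$ form a simplex system. The set of signed sums and $\sum_iK_i$ then have the same circumradius. By uniqueness of the circumball, the circumcenter of $\sum_iK_i$ is the origin.

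Finally, let $u\in K_i$. Every $H$ in Lemma~\ref{lem:span} satisfies $\norm{u\pm H}^2\le2n-d$, and hence is orthogonal to $u$. The lemma gives $u=\pm v_i$. The converse was checked in Section~\ref{sec:models}, so Theorem~\ref{thm:sets} is proved.

\section{The sharp lower bound for prescribed lengths}\label{sec:lengths}

Let $n=d+1$, and let the $v_i$ be as in Theorem~\ref{thm:lengths}. Let $A$ be their Gram matrix with the diagonal replaced by zeros, and let $e_1,\ldots,e_n$ be the standard basis of $\R^n$. From now on write
\[
 q(x):=\ip{Ax}{x},\qquad
 r:=\max_{\varepsilon\in\signs^n}q(\varepsilon)=\max_{x\in[-1,1]^n}q(x).
\]
The two maxima agree because $q$ is affine in each coordinate. The largest squared norm of a signed sum is $\sum_ia_i^2+r$. In view of \eqref{eq:r0}, we must prove that $r\ge r_0$.

Let $r_J\ge0$ be the corresponding maximum for the subfamily indexed by $J$. If $S_J$ and $S_{J^c}$ are longest signed sums of two complementary subfamilies, then considering $S_J\pm S_{J^c}$ gives
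\begin{equation}\label{eq:split}
 r\ge r_J+r_{J^c}+2|\ip{S_J}{S_{J^c}}|.
\end{equation}
Lemma~\ref{lem:section} for the cube, applied to a multiple of $A_+$, gives $r\ge\tr A_+=\tr A_-$, as observed in \cite{JLP}. In particular,
\begin{equation}\label{eq:spectral}
 -q(x)\le r\norm x^2\qquad(x\in\R^n),
\end{equation}
and the same holds for every subfamily. We also use Szarek's theorem \cite{Szarek}: for independent uniform signs and $c\ne0$,
\begin{equation}\label{eq:szarek}
 \E|\ip c\varepsilon|\ge\frac{\norm c}{\sqrt2},
\end{equation}
with equality only if $c$ has exactly two nonzero coordinates, of equal absolute value.

Choose a nontrivial linear relation among the vectors. After changing signs and reordering, it reads
\[
 \sum_{i=1}^nb_iv_i=0,\qquad b_1\ge b_2\ge\cdots\ge b_n\ge0.
\]
The numbers $a_i$ still denote the lengths in increasing order, so $\norm{v_i}$ need no longer equal $a_i$. Since the vectors are nonzero, $b_2>0$. Put $t:=\sum_{i\ge2}b_i^2$, and define
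\[
 \beta:=
 \begin{cases}
 \dfrac{\norm b}{\sqrt3}\,(1,1,1),&2b_1^2\le t\quad\text{(Case 1)},\\[8pt]
 \bigl(b_1,\sqrt{t/2},\sqrt{t/2}\,\bigr),&2b_2^2\le t<2b_1^2\quad\text{(Case 2)},\\[4pt]
 \bigl(b_1,b_2,\sqrt{t-b_2^2}\,\bigr),&t<2b_2^2\quad\text{(Case 3)}.
 \end{cases}
\]
In each case $\sigma(\beta)>0$, and
\[
 \beta_1^2\ge b_1^2,\qquad \beta_1^2+\beta_2^2\ge b_1^2+b_2^2,\qquad \norm\beta=\norm b.
\]
The linear relation, the rearrangement inequality and \eqref{eq:triple} now give
\begin{equation}\label{eq:chain}
 \begin{aligned}
 -q(b)&=\sum_{i=1}^nb_i^2\norm{v_i}^2\ge\sum_{i=1}^nb_i^2a_i^2\\
 &\ge a_3^2\norm b^2-(a_3^2-a_2^2)(b_1^2+b_2^2)-(a_2^2-a_1^2)b_1^2\\
 &\ge\sum_{i=1}^3\beta_i^2a_i^2\ge r_0\,\sigma(\beta).
 \end{aligned}
\end{equation}
It remains to prove that
\begin{equation}\label{eq:key}
 -q(b)\le r\,\sigma(\beta).
\end{equation}

\medskip\noindent\emph{Case 1.} Here $\sigma(\beta)=\norm b^2$, so \eqref{eq:key} is \eqref{eq:spectral}.

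\medskip\noindent\emph{Case 2.} Put $s:=\sqrt{t/2}<b_1$ and $b':=b-b_1e_1$, so that $\norm{b'}=\sqrt2\,s$. Choose $\varepsilon_2,\ldots,\varepsilon_n$ independently and uniformly, and then choose $\varepsilon_1$ to maximize $q(\varepsilon)$. By \eqref{eq:szarek},
\begin{equation}\label{eq:row}
 r\ge2\,\E|\ip{Ae_1}{\varepsilon}|\ge\sqrt2\norm{Ae_1}.
\end{equation}
Combining this with \eqref{eq:spectral} and the Cauchy--Schwarz inequality,
\begin{align*}
 -q(b)&=-q(se_1+b')-2(b_1-s)\ip{Ae_1}{b'}\\
 &\le3s^2r+2(b_1-s)sr=r\,\sigma(\beta).
\end{align*}

\medskip\noindent\emph{Case 3.} Put $s:=\beta_3<b_2$. Write $b=b_1e_1+b_2e_2+su$, where $u$ is a unit vector supported on $\{3,\ldots,n\}$; take $u=e_3$ if $s=0$. Set
\[
 p:=-2A_{12},\qquad p_i:=-2\ip{Ae_i}{u}\quad(i=1,2),\qquad
 \gamma:=-q(u),\qquad r':=r_{\{3,\ldots,n\}}.
\]
By \eqref{eq:split} and \eqref{eq:spectral}, $p\le r-r'$ and $\gamma\le r'$. The points $e_1\pm e_2-u$ belong to the cube, so
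\[
 -p+p_1+p_2-\gamma\le r,\qquad p+p_1-p_2-\gamma\le r.
\]
The first inequality gives $p_1+p_2\le2r$, and the sum of the two gives $p_1\le r+r'$. Hence
\begin{equation}\label{eq:case3}
 \begin{aligned}
 -q(b)&=b_1b_2p+b_2s(p_1+p_2)+(b_1-b_2)sp_1+s^2\gamma\\
 &\le b_1b_2(r-r')+2b_2sr+(b_1-b_2)s(r+r')+s^2r'\\
 &=r\,\sigma(\beta)-(b_1+s)(b_2-s)r'\le r\,\sigma(\beta).
 \end{aligned}
\end{equation}

This proves \eqref{eq:key} in all three cases. Comparison with \eqref{eq:chain} gives $r\ge r_0$.

\section{Equality for prescribed lengths}\label{sec:lengthseq}

Suppose that $r=r_0$. Then equality holds throughout \eqref{eq:chain} and \eqref{eq:key}. By \eqref{eq:triple}, $\sum_i\beta_iw_i=0$. Since the $w_i$ are pairwise independent, $\beta_3>0$. We will use twice that $r_J=0$ forces the vectors indexed by $J$ to be mutually orthogonal. Indeed, the corresponding form is then nonpositive on sign vectors and has mean zero, so it vanishes identically.

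In Case~1 we have $w_1+w_2+w_3=0$. Taking inner products with the $w_i$ gives $a_1^2=a_2^2=a_3^2=r_0$. By \eqref{eq:chain}, every $v_i$ with $b_i>0$ has length $a_1$. There are $m\ge3$ such vectors, and they lie in a space of dimension $m-1$. By \eqref{eq:split}, their signed sums have squared norm at most $(m+1)a_1^2$. Pinasco's equality classification, that is, the equality case of \eqref{eq:JLP} for $m$ vectors in $\R^{m-1}$, now applies. Up to signs, these vectors include a centered regular simplex of positive even dimension.

In Case~2, since $b_1>s$, equality holds in \eqref{eq:row} and in the Cauchy--Schwarz inequality. Thus $Ae_1$ has exactly two nonzero coordinates, of equal absolute value, and $b'$ is parallel to it. Hence $b=(\beta,0,\ldots,0)$.

In Case~3, since $0<s<b_2$, equality in \eqref{eq:case3} forces
\[
 r'=\gamma=0,\qquad p=r,\qquad p_1+p_2=2r.
\]
So $A_{ij}=0$ for $i,j\ge3$, and $x=e_1+e_2-u$ maximizes $q$ on the cube. If $u\ne e_3$, then $|x_j|<1$ for all $j\ge3$, and consequently
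\[
 0=(Ax)_j=A_{1j}+A_{2j}\qquad(j\ge3).
\]
This gives $p_1+p_2=0$, contrary to $r>0$. Again $b=(\beta,0,\ldots,0)$.

In Cases~2 and~3, equality in \eqref{eq:chain} therefore shows that $v_1,v_2,v_3$ have lengths $a_1,a_2,a_3$ in some order. Equality in \eqref{eq:key} reads
\[
 \sum_{1\le i<j\le3}b_ib_j(r+2A_{ij})=0.
\]
By \eqref{eq:split}, each term is nonnegative. Hence $A_{ij}=-r_0/2$ for $1\le i<j\le3$, and the three vectors form a model triple.

In every case we have found a subfamily $J$ of type (a) or (b), and it satisfies $r_J=r_0=r$. By \eqref{eq:split}, $r_{J^c}=0$. The other vectors are thus mutually orthogonal, and all their signed sums are longest sums. By \eqref{eq:split} again, these sums are orthogonal to every longest sum of $J$. By Section~\ref{sec:models}, the latter span the same space as the vectors of $J$. This completes the proof of Theorem~\ref{thm:lengths}.

\begin{proof}[Proof of Corollary~\ref{cor:zonotope}]
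If some vector vanishes, averaging over signs and the Cauchy--Schwarz inequality give the better constant $\sqrt d$. Otherwise, take $\beta_i=1/a_i$ in \eqref{eq:triple} to obtain
\[
 a_1+a_2+a_3\le\tfrac32\varrho.
\]
Equality means that $\sum_iw_i/a_i=0$, which holds exactly when $a_1=a_2=a_3$. Therefore
\[
 \sum_{i=1}^{d+1}a_i\le\tfrac32\varrho+\sum_{i=4}^{d+1}a_i
 \le\Bigl(\tfrac94+d-2\Bigr)^{1/2}\Bigl(\varrho^2+\sum_{i=4}^{d+1}a_i^2\Bigr)^{1/2}.
\]
Both inequalities are equalities precisely when $a_1=a_2=a_3=\varrho/2$ and $a_i=2\varrho/3$ for $i\ge4$. Theorem~\ref{thm:lengths} now gives the bound and its equality cases.
\end{proof}

\section{The remaining cases}\label{sec:remaining}

We do not determine the optimal value in Theorem~\ref{thm:sets} for $n>3d/2$. For $n=d+1$, the two theorems suggest that compact sets with circumradii $0<a_1\le\cdots\le a_{d+1}$ always satisfy
\begin{equation}\label{eq:common}
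 R(K_1+\cdots+K_{d+1})^2\ge\varrho^2+\sum_{i=4}^{d+1}a_i^2.
\end{equation}
We have not proved this in general, but it holds in three situations.

\begin{proposition}
Let $d\ge2$. Inequality \eqref{eq:common} holds if $a_1=a_2=a_3$, if at most one of the sets fails to be centrally symmetric, or if $d=2$.
\end{proposition}

\begin{proof}
The first case is contained in Theorem~\ref{thm:sets}. For the other two, let $c$ and $R$ denote the circumcenter and circumradius of the sum.

Suppose that every $K_i$ with $i\ne j$ is symmetric. After translations, it contains points $\pm v_i$ of norm $a_i$. Some $u\in K_j$ satisfies $\norm{u-c}\ge a_j$. Every signed sum $S$ of the $v_i$, $i\ne j$, has $\norm{S\pm(u-c)}\le R$. By convexity, this remains true when $u-c$ is shortened to length $a_j$. Theorem~\ref{thm:lengths} gives \eqref{eq:common}.

Now let $d=2$. Each simplex $P_i'$ of Section~\ref{sec:sets} is a segment or an acute triangle. The boundary of $\sum_iP_i'$ is made of translates of their sides, a segment being counted twice. The outward perpendicular half-strips over these pieces have disjoint interiors. On the circumcircle of the sum, the half-strip over a piece of length $\ell$ cuts an arc whose endpoints are at least $\ell$ apart. This arc has angle at least $2\arcsin(\ell/2R)$.

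The sides of $P_i'$ have lengths $2a_i\sin\theta$, where the angles $\theta\in(0,\pi/2]$ sum to $\pi$. For $\kappa=a_i/R\le1$, the function $f(\theta)=\arcsin(\kappa\sin\theta)$ is concave on $[0,\pi/2]$, because
\[
 f'(\theta)=\kappa\bigl(1+(1-\kappa^2)\tan^2\theta\bigr)^{-1/2}.
\]
Hence $f(\theta)\ge(2\theta/\pi)\arcsin\kappa$, and the sides of $P_i'$ account for a total angle of at least $4\arcsin(a_i/R)$. Thus
\[
 \sum_{i=1}^3\arcsin\frac{a_i}{R}\le\frac\pi2.
\]
The hexagon $\sum_i[-w_i,w_i]$ is inscribed in a circle of radius $\varrho$, so $\sum_i\arcsin(a_i/\varrho)=\pi/2$. We conclude that $R\ge\varrho$.
\end{proof}

\end{document}
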